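\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bh}{\mathbf h}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\pa}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[thm]
\newtheorem{defn}[thm]{Definition}
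\numberwithin{equation}{section}

\title[Skew mean curvature flow]{A short proof of small data global regularity for the skew mean curvature flow in $d\geq 4$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the skew mean curvature flow, a codimension two submanifold of $\R^{d+2}$ moves by its mean curvature vector, turned through a right angle in the normal plane. Huang, Li and Tataru proved that for $d\geq4$ small Sobolev perturbations of a plane give rise to global, scattering solutions.

We give a short proof of their theorem, local theory included, which is valid for mean curvature in $H^s$ with any $s>d/2$. The flow is solved as a graph, and the harmonic/Coulomb gauge is imposed afterwards. The only input beyond textbook material is the Strichartz inequality for the flat Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

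A family of immersions $F(t,\cdot):\R^d\to\R^{d+2}$ is a skew mean curvature flow (SMCF) if
\begin{equation}\label{SMCF}
(\pa_tF)^\perp=J\bH,\qquad F(0,\cdot)=F_0 .
\end{equation}
Here $\bH$ is the mean curvature vector, $\perp$ is the projection onto the normal plane, and $J$ is the positive rotation of that plane by $\pi/2$. When $d=1$ this is the vortex filament equation. In higher dimensions it is a quasilinear Schr\"odinger evolution which models vortex membranes.

Smooth local solutions were constructed for compact manifolds by Song--Sun \cite{SS} and Song \cite{S2}, using a parabolic regularization and covariant energy estimates. Huang--Tataru \cite{HT} introduced the harmonic/Coulomb gauge and proved local well-posedness for small $\bH\in H^s$, $s>d/2$, $d\geq4$. They later treated lower dimensions and large data \cite{HT22,HT25}.

Global solutions near a plane were first obtained by Li \cite{Li1,Li2}, who wrote the surface as a graph. In \cite{Li2} he combined covariant energies with the endpoint Strichartz inequality, for graphs in $H^k$ with $k\geq d+4$. The low regularity theorem which concerns us is due to Huang--Li--Tataru \cite{HLT}. Its proof takes the local theory of \cite{HT} as given, and studies a Schr\"odinger equation coupled to a nonlinear elliptic system for five auxiliary unknowns, together with the linearization of the whole system. More recently, Lai--Shao--Zhang--Zhou \cite{LSZZ} for $d\geq5$, and Shao--Zhang--Zhou \cite{SZZ1} for $d\geq3$, reached the critical space $\dot B^{d/2-1}_{2,1}$. The proof in \cite{SZZ1} uses a modified heat gauge, div-curl bilinear estimates and interaction Morawetz estimates. For general cubic quasilinear Schr\"odinger flows see Ifrim--Tataru \cite{IT24}.

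\subsection{The main result}

Our aim is a simple and complete proof of the theorem of \cite{HLT}. No result from the papers above is assumed. Throughout we fix
\begin{equation}\label{indices}
d\geq4,\qquad s>\frac d2,\qquad \frac d2-1<\si<s-1,\qquad r=\frac{2d}{d-2}.
\end{equation}
The word \emph{small} means smaller than a constant depending only on $d,s,\si$. We write $g$ for the induced metric and $\psi$ for the complex mean curvature, which represents $\bH$ in an orthonormal normal frame.

\begin{thm}[Small data global regularity and scattering]\label{main}
Assume \eqref{indices}, and let $\ep_0>0$ be small. Consider $C^2$ immersions $F_0:\R^d\to\R^{d+2}$ whose metric $g_0$ tends to $I$ at infinity and for which
\begin{equation}\label{data}
\|\pa g_0\|_{H^s}+\|\bH_0\|_{H^s}\leq\ep_0 .
\end{equation}
For such data \eqref{SMCF} is globally well-posed in the harmonic/Coulomb gauge. In this gauge
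\begin{equation}\label{main-bd}
\|\pa g\|_{C_tH^{s+1}}+\|\psi\|_{L^2_tW^{\si,r}}+\|\psi\|_{C_tH^s}\lesssim\|\psi_0\|_{H^s},
\end{equation}
with all norms taken over $t\in\R$, and there are $\psi_\pm\in H^s$ with
\begin{equation}\label{main-sc}
\lim_{t\to\pm\infty}\|\psi(t)-e^{it\De}\psi_\pm\|_{H^{s'}}=0\qquad\text{for all }s'<s .
\end{equation}
\end{thm}

The gauge and the meaning of well-posedness are spelled out in Definition~\ref{def-gauge} and Theorem~\ref{thm-gauge}.

\begin{rem}
This contains \cite[Theorem 1.1]{HLT}. There one assumes $s\geq3$ if $d=4$ and $s>\frac{d+1}2+\frac1{2(d-1)}$ if $d\geq5$, and scattering is asserted in $H^{s-2}$. The Strichartz norm there is $L^2W^{s-2,r_d}$ with $r_d=\frac{2d(d-1)}{(d-2)^2}$, together with $L^2W^{1,4}$ if $d=4$. For such $s$ we may take $\si=s-\frac32$. Then $W^{\si,r}\subset W^{s-2,r_d}$, because
\[
0<\frac dr-\frac d{r_d}=\frac{d-2}{2(d-1)}<\frac12 .
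\]
If $d=4$, then moreover $r=4$ and $\si>1$.
\end{rem}

We shall solve \eqref{SMCF} for graphs $F=(x,u(t,x))\in\R^d\times\CC$, where it reads
\begin{equation}\label{graph}
\pa_tu=\NN(u):=i\,\pa_\al\big(\sqrt{\det g}\,g^{\al\be}\pa_\be u\big),\qquad g_{\al\be}=\de_{\al\be}+\Re(\pa_\al u\,\pa_\be\bar u).
\end{equation}
The graph function is measured in the spaces
\[
X^{s'}=\{u:\ \pa u\in L^r,\ \pa^2u\in H^{s'}\},\qquad\|u\|_{X^{s'}}=\|\pa^2u\|_{H^{s'}} .
\]
This seminorm ignores constants, so convergence in $X^{s'}$ will also include convergence of the values at $x=0$. A solution is called \emph{smooth} if $u_0\in X^\infty=\bigcap_kX^k$ and $u-u_0\in C^\infty_tH^k$ for all $k$.

The proof rests on three estimates. The first two are controlled by $\|\pa^2u\|_{L^2L^\infty}$.

\begin{prop}[Energy estimates]\label{p-energy}
If $u$ is a smooth solution of \eqref{graph} on $[0,T]$ with $\|\pa u(t)\|_{W^{1,\infty}}\leq1$, then for all integers $k\geq0$
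\begin{equation}\label{energy}
\|u(t)\|_{X^k}\leq C_k\|u_0\|_{X^k}\exp\Big(C_k\int_0^t\|\pa^2u\|_{L^\infty}^2\,dt'\Big).
\end{equation}
\end{prop}

\begin{prop}[Difference estimates]\label{p-diff}
Let $u_\pm\in C([0,T];X^s)$ be small in $X^s$, with $(u_+-u_-)(0)\in L^2$ and
\[
\pa_tu_+=\NN(u_+),\qquad\pa_tu_-=\NN(u_-)+f,\qquad f\in C([0,T];H^s).
\]
Put $K=\|\pa^2u_+\|_{L^\infty}+\|\pa^2u_-\|_{L^\infty}+\|f\|_{L^\infty}$. Then
\begin{equation}\label{diff}
\|u_+-u_-\|_{L^\infty L^2}\lesssim\big(\|(u_+-u_-)(0)\|_{L^2}+\|f\|_{L^1L^2}\big)\exp\Big(C\int_0^TK^2dt\Big).
\end{equation}
\end{prop}

The third recovers the control norm, since $W^{\si,r}\subset L^\infty$.

\begin{prop}[Strichartz estimates]\label{p-str}
If $u\in C(I;X^s)$ solves \eqref{graph} and $\|u\|_{L^\infty X^s}$ is small, then, uniformly in the interval $I$,
\begin{equation}\label{str}
\|\pa^2u\|_{L^2(I;W^{\si,r})}\lesssim\|u\|_{L^\infty(I;X^s)} .
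\end{equation}
If $I=\R$, then $e^{-it\De}\De u(t)$ converges in $L^2$ as $t\to\pm\infty$.
\end{prop}

\subsection{An outline of the proof}
The closest earlier argument is that of Li \cite{Li2}, whose general plan we follow. The steps and their sources are as follows.

\medskip
\emph{1. The gauge choice.} All of the evolution takes place in the single equation \eqref{graph}. We never use the Schr\"odinger equation for $\psi$, the advection field or the temporal connection coefficient of \cite{HT,HLT}.

\medskip
\emph{2. Elliptic estimates.} A given graph is put in the gauge of \cite{HT} by solving two \emph{linear} equations with Neumann series. One contraction recovers the surface from $\psi$. No space-time or linearized bounds for an elliptic system are needed.

\medskip
\emph{3. Energy estimates.} Proposition~\ref{p-energy}, and its use with a vanishing viscosity to construct smooth solutions, go back to \cite{SS,S2}. Proposition~\ref{p-diff} is a finite version of the $L^2$ bound for normal variations, for which see \cite[Section 4]{HT25}. It measures the difference of two graphs in the normal plane of their average. This midpoint functional and its estimate appear, for $d=2$, in Shao--Zhang--Zhou \cite[Lemma 4.4]{SZZ2}.

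\medskip
\emph{4. Strichartz estimates.} Treating the quasilinear term as a source costs two derivatives in \cite{Li2,HLT}. In \cite{HLT} part of this is recouped with non-admissible inhomogeneous estimates. We instead cut time, separately for each frequency, into intervals on which the source is no larger than the energy. Summing squares over the intervals nearly halves the loss. This is what lets the graph approach work for all $s>d/2$. Frequency dependent time partitions are a known device, see \cite{BC,Ta,BGT,KTz}.

\medskip
\emph{5. The final bootstrap.} Rough solutions are limits of solutions with truncated data. This is the Bona--Smith method \cite{BS}, in the frequency envelope form of \cite{IT} which is also used in \cite{HLT}.

\section{The graph equation and the gauge choice}

\subsection{The metric and the second fundamental form}
For an immersion $F$ we write
\[
F_\al=\pa_\al F,\quad g_{\al\be}=F_\al\cdot F_\be,\quad a^{\al\be}=\sqrt{\det g}\,g^{\al\be},\quad d\mu=\sqrt{\det g}\,dx,\quad\bh_{\al\be}=(\pa^2_{\al\be}F)^\perp .
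\]
Then $\bH=g^{\al\be}\bh_{\al\be}=\De_gF$, or equivalently
\begin{equation}\label{LF}
g^{\al\be}\pa^2_{\al\be}F=\bH-(\De_gx^\ga)F_\ga .
\end{equation}
On tensors with values in the normal bundle, $\nab$ is the covariant derivative and $\De^\perp=\nab^\al\nab_\al$. If $F$ depends on a parameter $t$, we set $\nab_t=(\pa_t\,\cdot)^\perp$. The rotation $J$ commutes with $\nab$ and $\nab_t$.

We recall the first variation formulas. Let $Z=\pa_tF$. If $Z$ is normal, then $\pa_\be Z=\nab_\be Z-(Z\cdot\bh_\be^\ga)F_\ga$, and hence
\begin{equation}\label{var1}
\pa_tg_{\al\be}=-2Z\cdot\bh_{\al\be},\qquad\nab_t\bh_{\al\be}=\nab_\al\nab_\be Z-(Z\cdot\bh^\ga_\be)\bh_{\al\ga}.
\end{equation}
A tangential velocity only reparametrizes. So, taking traces, for general $Z=Z^\perp+Z^\al F_\al$ we have
\begin{equation}\label{var2}
\begin{aligned}
\pa_td\mu&=(\nab_\al Z^\al-Z^\perp\cdot\bH)\,d\mu,\\
(\nab_t-Z^\al\nab_\al)\bH&=\De^\perp Z^\perp+(Z^\perp\cdot\bh^{\al\be})\bh_{\al\be}.
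\end{aligned}
\end{equation}

\subsection{The equation for a graph}
We write vectors of $\R^{d+2}=\R^d\times\CC$ as $Z=(Z',Z'')$, and use the real inner product on $\CC=\R^2$. By the definition of $J$,
\[
\det(F_1,\dots,F_d,Z,W)=\sqrt{\det g}\;JZ^\perp\cdot W .
\]
Let $F=(x,u)$, $Z=(0,z)$ and $W=(0,w)$. The left side is then $iz\cdot w$, so
\[
iz=\sqrt{\det g}\,\big(J(0,z)^\perp\big)'' .
\]
A normal vector to a graph is determined by its $\CC$ component. Therefore the equation $J(\pa_tF)^\perp=-\bH$ is equivalent to $i\pa_tu=-\sqrt{\det g}\,\De_gu$, which is \eqref{graph}. Note the time reversal symmetry $u(t)\mapsto\bar u(-t)$.

Define a positive symmetric real $2\times2$ matrix $M(\pa u)$, analytic in $\pa u$, by
\begin{equation}\label{M}
M(\pa u)z\cdot w=\sqrt{\det g}\;(0,z)^\perp\cdot(0,w)^\perp .
\end{equation}
Since $\bH=(0,g^{\al\be}\pa^2_{\al\be}u)^\perp$, we have $\NN(u)=iMg^{\al\be}\pa^2_{\al\be}u$. For the same reason, when $0\leq\kappa\leq1$ the viscous flow $(\pa_tF)^\perp=(J+\kappa)\bH$ takes the form
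\begin{equation}\label{visc}
\pa_tu=B^{\al\be}(\pa u)\pa^2_{\al\be}u,\qquad B^{\al\be}=(\kappa+iM)g^{\al\be}.
\end{equation}

\subsection{The harmonic/Coulomb gauge}
A \emph{frame} is a field $m=\nu_1+i\nu_2$ with values in $\CC^{d+2}$, where $\nu_1$ is a unit normal and $\nu_2=J\nu_1$. Its connection coefficients and the complex mean curvature are
\[
A_\al=\pa_\al\nu_1\cdot\nu_2,\qquad\psi=\bH\cdot\nu_1+i\,\bH\cdot\nu_2=\bH\cdot m ,
\]
so that $\bH=\Re(\psi\bar m)$. Replacing $m$ by $e^{i\theta}m$ replaces $A$ by $A-\pa\theta$. Let $\iota(x)=(x,0)$, $m_\infty=e_{d+1}+ie_{d+2}$, and
\[
Y=\{f\in L^r:\ \pa f\in H^s\},\qquad\|f\|_Y=\|\pa f\|_{H^s}.
\]

\begin{defn}\label{def-gauge}
Fix a small $\de_0>0$. An immersion $F=\iota+G$ and a frame $m$ form a \emph{gauged pair} if $G\in X^s$, $m-m_\infty\in Y$, $\|G\|_{X^s}+\|m-m_\infty\|_Y\leq\de_0$, and
\[
\De_gx^\al=0,\qquad\nab^\al A_\al=0,\qquad\lim_{|x|\to\infty}G'(x)=0 .
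\]
A \emph{solution in the harmonic/Coulomb gauge} is a family of gauged pairs such that $F\in C^1(I\times\R^d)$ solves \eqref{SMCF} and $\psi\in C(I;H^s)$.
\end{defn}

The conditions on $G'$ and $m$ at infinity exclude time dependent affine changes of coordinates and constant rotations of the frame. They are the integrated form of the conditions at infinity in \cite{HT,HLT}.

\subsection{The main result in the two gauges}
Here is the precise form of Theorem~\ref{main}. It also covers the formulation in which the datum is $\psi_0$.

\begin{thm}[Global regularity in the harmonic/Coulomb gauge]\label{thm-gauge}\

\emph{(i)} After a rigid motion and a change of coordinates, any $F_0$ as in Theorem~\ref{main} belongs to a gauged pair with $\|\psi_0\|_{H^s}\lesssim\ep_0$. Also, every small $\psi_0\in H^s$ comes from a gauged pair, which is unique up to adding a constant to $F''$.

\emph{(ii)} A gauged pair with small $\|\psi_0\|_{H^s}$ is the initial value of a global solution in the harmonic/Coulomb gauge. This solution is unique on every interval containing $0$, and satisfies \eqref{main-bd} and \eqref{main-sc}.

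\emph{(iii)} For each $T$, the map $\psi_0\mapsto(\psi,\pa g,\pa G,m-m_\infty)$ is continuous from a small ball of $H^s$ to $C([-T,T];H^s\times H^{s+1}\times Y\times Y)$.
\end{thm}

We will deduce it from the corresponding statement for graphs.

\begin{thm}[Global regularity for graphs]\label{thm-graph}
For small $u_0\in X^s$, equation \eqref{graph} has a solution $u\in C(\R;X^s)$ with
\begin{equation}\label{graph-bd}
\|u\|_{L^\infty X^s}+\|\pa^2u\|_{L^2W^{\si,r}}\lesssim\|u_0\|_{X^s}.
\end{equation}
It is unique in $C(I;X^s)$ for every interval $I\ni0$, and $u_0\mapsto u$ is continuous into $C([-T,T];X^s)$ for each $T$. Furthermore, for two such solutions and for $s'>s$,
\begin{equation}\label{extra}
\|u-\tilde u\|_{L^\infty L^2}\lesssim\|u_0-\tilde u_0\|_{L^2},\qquad\|u\|_{L^\infty X^{s'}}\lesssim_{s'}\|u_0\|_{X^{s'}},
\end{equation}
whenever the right sides are finite.
\end{thm}

\section{Function spaces and notations}

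Fix a smooth radial $\varphi$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Set $S_{\leq j}=\varphi(2^{-j}D)$, $S_0=S_{\leq0}$, and $S_j=S_{\leq j}-S_{\leq j-1}$ for $j\geq1$. The spaces $W^{s',r}$ are Bessel potential spaces. We use the Gagliardo--Nirenberg--Moser inequality
\begin{equation}\label{GN}
\|\pa^{l_1}q\cdots\pa^{l_n}q\|_{L^2}\lesssim\|q\|_{L^\infty}^{n-1}\|q\|_{H^{l_1+\dots+l_n}} .
\end{equation}
Note that $\frac1r+\frac1d=\frac12$, and that $r\leq d$ because $d\geq4$. By Sobolev embedding,
\[
H^s\subset W^{s-1,r}\subset W^{\si,r}\subset L^d\cap C_0,\qquad H^{s-1}\subset L^2\cap L^d,\qquad Y\subset W^{s,r}\cap W^{1,\infty},
\]
where $C_0$ denotes the continuous functions vanishing at infinity. The Laplacian is an isomorphism from $X^s$ modulo constants onto $H^s$.

In this section and the next, $E$ stands for any of the spaces
\begin{equation}\label{E}
H^{s'}\ \ (0\leq s'\leq s+1),\qquad W^{s',r}\ \ (0\leq s'\leq s),\qquad Y .
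\end{equation}
Riesz transforms are bounded on $E$, and
\begin{equation}\label{mult}
\|fw\|_E\lesssim\|f\|_Y\|w\|_E .
\end{equation}
To see this for $H^{s+1}$, note that $S_0f$ is bounded with all its derivatives, while $f-S_0f$ lies in the algebra $H^{s+1}$. The space $W^{s,r}$ is an algebra containing $Y$. The lower exponents follow by interpolation with $L^2$ or $L^r$, and then the case $E=Y$ follows from the Leibniz rule.

Thus $Y$ is a Banach algebra. If $c$ is real analytic near $0$, its power series shows that $f\mapsto c(f)-c(0)$ is Lipschitz from a small ball of $Y$ to $Y$. In particular, $\NN$ is Lipschitz from a small ball of $X^s$ to $H^s$.

\begin{lemma}[Changes of coordinates]\label{l-comp}
Let $\Phi=\id+\phi$, with $\phi:\R^d\to\R^d$ small in $X^s$. Then $\Phi$ is a $C^2$ diffeomorphism, and the operators $f\mapsto f\circ\Phi^{\pm1}$ are uniformly bounded on $E$ and on $X^s$. In each of $H^s$, $Y$ and $X^s$, the functions $f\circ\Phi^{\pm1}$ depend continuously on $(f,\phi)$.
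\end{lemma}

\begin{proof}
Since $\pa\phi$ is uniformly small and $C^1$, the map $\Phi$ is a bi-Lipschitz $C^2$ diffeomorphism. This gives the bounds for $s'=0,1$, and by interpolation for $s'\in[0,1]$. By \eqref{mult}, the identities
\begin{equation}\label{chain}
\pa(f\circ\Phi)=(\pa f\circ\Phi)\,\pa\Phi,\qquad\pa(f\circ\Phi^{-1})=\big(\pa f\,(\pa\Phi)^{-1}\big)\circ\Phi^{-1}
\end{equation}
carry the bounds from $s'-1$ to $s'$, from $H^s$ to $Y$, and from $Y$ to $X^s$.

If $\phi_n\to\phi$ in $X^s$, then $\Phi_n^{\pm1}\to\Phi^{\pm1}$ locally uniformly. For $f\in C_c^\infty$ the sequence $f\circ\Phi_n^{\pm1}$ therefore converges in $L^2$. It is bounded in $H^{s+1}$, so it converges in $H^s$. Density and the uniform bounds give joint continuity in $H^s$, and \eqref{chain} transfers it to $Y$ and $X^s$.
\end{proof}

It follows that if $G$ is small in $X^s$, then $\iota+G$ parametrizes the graph of
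\begin{equation}\label{to-graph}
u=G''\circ(\id+G')^{-1},\qquad\|u\|_{X^s}\lesssim\|G\|_{X^s},
\end{equation}
and that $u\in X^s$ depends continuously on $G$.

\section{Elliptic estimates}

Here we pass back and forth between graphs and gauged pairs. The flow plays no role in this section. We need only the following linear fact.

\begin{lemma}\label{l-lin}
Let the matrices $a-I$ and $g-I$ be small in $Y$.

\emph{(a)} For each vector field $f\in E$ there is a unique gradient $\pa w\in E$ with $\dv(a\,\pa w)=\dv f$. It satisfies $\|\pa w\|_E\lesssim\|f\|_E$.

\emph{(b)} If $\pa^2w\in L^4$ and $g^{\al\be}\pa^2_{\al\be}w=f\in H^s$, then $\|\pa^2w\|_{H^s}\lesssim\|f\|_{H^s}$.

In both cases the solution operator is a Lipschitz function of the coefficients in $Y$.
\end{lemma}

\begin{proof}
Let $\RR=\pa\De^{-1}\dv$ be the projection onto gradients. The two equations say that
\[
\big(1+\RR(a-I)\big)\pa w=\RR f,\qquad\big(1+(g^{\al\be}-\de^{\al\be})\pa^2_{\al\be}\De^{-1}\big)\De w=f .
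\]
By \eqref{mult}, the first operator is inverted on $E$ by a Neumann series, and the resulting solution lies in the range of $\RR$. The second is inverted by a Neumann series which converges both on $L^4$ and on $H^s\subset L^4$.
\end{proof}

We begin with the frame. Let $F=\iota+G$ with $G$ small in $X^s$. Let $m_0$ be the frame with $\nu_1=e_{d+1}^\perp/|e_{d+1}^\perp|$, an analytic function of $\pa G$. Since $\nu_1\cdot e_{d+2}$ vanishes to second order at $\pa G=0$, its connection has the form $A^0=c(\pa G)\pa^2G$ with $c(0)=0$. The frames with $m-m_\infty$ small in $Y$ are those of the form $e^{i\theta}m_0$ with $\theta$ small in $Y$. For these the Coulomb condition reads
\begin{equation}\label{theta}
\dv(a\,\pa\theta)=\dv(aA^0).
\end{equation}
By Lemma~\ref{l-lin}(a) with $E=H^s$, there is exactly one such Coulomb frame, which we call $m[G]$. The map $\pa G\mapsto m[G]-m_\infty$ is Lipschitz in $Y$ and vanishes at $0$.

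\begin{prop}\label{p-gauge}
\emph{(a)} A gauged pair is determined by its graph function \eqref{to-graph}. Every small $u\in X^s$ is the graph function of a gauged pair, and
\[
u\mapsto(G,\,m-m_\infty,\,\psi,\,\pa g)\in X^s\times Y\times H^s\times H^{s+1}
\]
is continuous. Moreover,
\begin{gather}
\|\pa g\|_{H^{s+1}}+\|\psi\|_{H^s}\lesssim\|u\|_{X^s},\qquad\|\psi\|_{W^{\si,r}}\lesssim\|\pa^2u\|_{W^{\si,r}},\label{g1}\\
\|\psi-\De u\|_{L^2}\lesssim\|\pa u\|_{L^r}.\label{g2}
\end{gather}

\emph{(b)} If $u\in C(I;X^s)$ is small and $\pa_tu\in C(I;H^s)$, then the corresponding $F$ belongs to $C^1(I\times\R^d)$.

\emph{(c)} Any two gauged pairs satisfy $\|G-\tilde G\|_{X^s}\lesssim\|\psi-\tilde\psi\|_{H^s}$. In particular $\|u\|_{X^s}\lesssim\|\psi\|_{H^s}$. Every small $\psi\in H^s$ comes from a gauged pair with $G''(0)=0$, and $\psi\mapsto G\in X^s$ is continuous.
\end{prop}

\begin{proof}
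\emph{Step 1: Harmonic coordinates.} In Steps 1--3, the symbols $g,a,m_0,A^0,\theta$ refer to the parametrization $(x,u)$. The components of $\Phi=\id+\phi$ are harmonic exactly when
\begin{equation}\label{phi}
\dv(a\,\pa\phi)=-\dv(a-I).
\end{equation}
As $a-I$ vanishes to second order at $\pa u=0$, we have
\begin{equation}\label{aL2}
\|a-I\|_{L^2}\lesssim\|\pa u\|_{L^r}\|\pa u\|_{L^d},
\end{equation}
with a similar bound for differences. So $a-I$ is small in $L^2\cap Y=H^{s+1}$, and continuous in $u$. Lemma~\ref{l-lin}(a) gives a solution $\phi\in L^r$ with $\|\pa\phi\|_{H^{s+1}}\lesssim\|u\|_{X^s}$, again continuous in $u$. By Lemma~\ref{l-comp},
\[
F=(x,u)\circ\Phi^{-1}=\iota+(-\phi,u)\circ\Phi^{-1},\qquad m=(e^{i\theta}m_0)\circ\Phi^{-1}
\]
is a gauged pair which depends continuously on $u$, and $\|G\|_{X^s}\lesssim\|u\|_{X^s}$.

Conversely, take any gauged pair with graph function $u$. Then $(\id+G')^{-1}-\id$ belongs to $X^s$, vanishes at infinity and solves \eqref{phi}. It equals $\phi$, by Lemma~\ref{l-lin}(a) with $E=Y$. This determines $F$, and then $m=m[G]$.

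\medskip
\emph{Step 2: The bounds for $\psi$.} We have
\begin{equation}\label{psi}
\psi\circ\Phi=e^{i\theta}\,(0,g^{\al\be}\pa^2_{\al\be}u)\cdot m_0 .
\end{equation}
The continuity of $\psi$ and its bounds in \eqref{g1} follow from \eqref{mult} and Lemma~\ref{l-comp}. Also, \eqref{psi} gives $|\psi\circ\Phi-\De u|\lesssim(|\pa u|+|\theta|)|\pa^2u|$, while
\[
\psi\circ\Phi-\psi=\int_0^1\phi^\al\,(\pa_\al\psi)\circ(\id+\tau\phi)\,d\tau .
\]
Since $\pa^2u$ and $\pa\psi$ are bounded in $L^d$, it follows that
\[
\|\psi-\De u\|_{L^2}\lesssim\|\pa u\|_{L^r}+\|\theta\|_{L^r}+\|\phi\|_{L^r}.
\]
By Sobolev embedding, Lemma~\ref{l-lin}(a) with $E=L^2$, and \eqref{aL2},
\[
\|\theta\|_{L^r}+\|\phi\|_{L^r}\lesssim\|A^0\|_{L^2}+\|a-I\|_{L^2}\lesssim\|\pa u\|_{L^r}\big(\|\pa^2u\|_{L^d}+\|\pa u\|_{L^d}\big).
\]
This proves \eqref{g2}.

\medskip
\emph{Step 3: Proof of (b).} Here $\pa_ta\in C(I;H^{s-1})$, and \eqref{phi} gives
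\[
\dv\big(a(t')\,\pa(\phi(t')-\phi(t))\big)=-\dv\big((a(t')-a(t))\,\pa\Phi(t)\big).
\]
Divide by $t'-t$ and apply Lemma~\ref{l-lin}(a) with $E=H^{s-1}$. We get $\pa\phi\in C^1(I;H^{s-1})$, so $\phi\in C^1(I;W^{s-1,r})\subset C^1(I;C_0)$. Hence $\Phi$, $\Phi^{-1}$ and $F$ are $C^1$ in $(t,x)$.

\medskip
\emph{Step 4: The bound for the metric.} From now on $g$ is the metric in harmonic coordinates. Let $L=g^{\al\be}\pa^2_{\al\be}$, so that $LF=\bH$ by \eqref{LF}. Differentiating this equation and the relation $\bH\cdot F_\nu=0$, we find
\[
LF_\ga\cdot F_\nu=-\bH\cdot\pa_\ga F_\nu-\pa_\ga g^{\al\be}\,\pa^2_{\al\be}F\cdot F_\nu .
\]
Consequently
\[
Lg_{\ga\nu}=LF_\ga\cdot F_\nu+F_\ga\cdot LF_\nu+2g^{\al\be}\pa_\al F_\ga\cdot\pa_\be F_\nu
\]
is a sum of terms $c(\pa G)\,\pa^2G\,\pa^2G$, all of which lie in $H^s$. We already know that $\|g-I\|_Y\lesssim\|G\|_{X^s}$, so $\pa^2g\in H^{s-1}\subset L^4$. Lemma~\ref{l-lin}(b) now gives the bound and the continuity of $\pa g$ in $H^{s+1}$. This completes (a).

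\medskip
\emph{Step 5: Proof of (c).} Split \eqref{LF} into its tangential and normal parts. We see that $\iota+G$ is in harmonic coordinates, with complex mean curvature $\psi$ in the frame $m[G]$, if and only if
\begin{equation}\label{fixed}
\De G=\Re\big(\psi\,\overline{m[G]}\big)-(g^{\al\be}-\de^{\al\be})\pa^2_{\al\be}G .
\end{equation}
When $\|G\|_{X^s}+\|\psi\|_{H^s}\lesssim\de_0$, the right side is Lipschitz in $\psi\in H^s$, and is Lipschitz in $\De G\in H^s$ with constant $O(\de_0)$. This gives the difference bound. For small $\psi$, the contraction principle gives a solution $G$, defined modulo constants.

It remains to fix the constant in $G'$. Since $m_\infty'=0$, equation \eqref{fixed} expresses $\De G'$ as a sum of products of an $L^2$ function and a function in $Y\subset L^d$. Thus $\De G'\in L^{2d/(d+2)}\subset\dot H^{-1}$, continuously in $\psi$. After subtracting a constant we therefore have $G'\in Y\subset C_0$, continuously in $\psi$.
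\end{proof}

The same linear lemma shows that the data in Theorem~\ref{main} are graphs.

\begin{lemma}\label{l-data}
After a rigid motion, any $F_0$ as in Theorem~\ref{main} parametrizes the graph of a function $u_0\in X^s$ with $\|u_0\|_{X^s}\lesssim\ep_0$.
\end{lemma}

\begin{proof}
By hypothesis $g_0-I$ is small in $Y$. Solve \eqref{phi} for this metric with $\pa\phi\in Y$, and set $F=F_0\circ(\id+\phi)^{-1}$. By Lemma~\ref{l-comp} and \eqref{LF},
\[
\|g-I\|_Y+\|\bH\|_{H^s}\lesssim\ep_0,\qquad g^{\al\be}\pa^2_{\al\be}F=\bH .
\]
The Gauss equation gives $|\bh|^2=|\bH|^2-\mathrm{Scal}_g$. (For $C^2$ immersions it holds in the sense of distributions, by approximation.) The right side is in $L^2$, so $\bh\in L^4$. Hence $\pa^2_{\al\be}F=\bh_{\al\be}+\Gamma^\ga_{\al\be}F_\ga\in L^4$, and Lemma~\ref{l-lin}(b) yields $\|\pa^2F\|_{H^s}\lesssim\ep_0$.

So $F$ is the sum of an affine map and a function $G\in X^s$ of size $O(\ep_0)$. The affine map is isometric, because $g\to I$ and $\pa G\to0$ at infinity. A rigid motion takes it to $\iota$, and \eqref{to-graph} applies.
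\end{proof}

\section{Energy estimates}

In this section we prove Propositions~\ref{p-energy} and \ref{p-diff}, and construct smooth local solutions. We abbreviate $p=\pa u$ and $q=\pa^2u$.

\begin{proof}[a) Proof of Proposition~\ref{p-energy}]
We prove \eqref{energy} for smooth solutions of \eqref{visc}, uniformly in $\kappa\in[0,1]$. The energy is
\[
E^k=\sum_{l=0}^k\int|\nab^l\bh|_g^2\,d\mu .
\]

\emph{Step 1: Coercivity.} We have $\bh=(0,q)^\perp$, and the Christoffel symbols have the form $c(p)q$. By induction,
\begin{equation}\label{expand}
\nab^l\bh=(0,\pa^lq)^\perp+\sum_{n\geq2}\ \sum_{l_1+\dots+l_n=l+1-n}c(p)\,\pa^{l_1}q\cdots\pa^{l_n}q,
\end{equation}
with various smooth coefficients $c$. Since $|p|,|q|\leq1$, the first term is comparable in size to $|\pa^lq|$. The sum is empty for $l=0$, and otherwise is $O(\|q\|_{H^{l-1}})$ in $L^2$ by \eqref{GN}. Induction on $k$ gives $E^k\approx_k\|q\|_{H^k}^2$.

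\medskip
\emph{Step 2: Growth.} The energy does not depend on the parametrization. The tangential velocity is smooth and bounded with all derivatives, so we may remove it and assume that $\pa_tF=(J+\kappa)\bH$. Let $*$ denote contractions formed with the metrics and $J$, with bounded constant coefficients. The Gauss and Ricci equations and \eqref{var1} give
\[
[\nab,\nab]T=\bh*\bh*T,\qquad[\nab_t,\nab]T=\bh*\nab\bh*T .
\]
The first of these and the Codazzi equation give Simons' identity $\nab^2\bH=\De^\perp\bh+\bh*\bh*\bh$. Insert it in \eqref{var1} and commute with $\nab^l$ to obtain
\[
\big(\nab_t-(J+\kappa)\De^\perp\big)\nab^l\bh=\sum_{l_1+l_2+l_3=l}\nab^{l_1}\bh*\nab^{l_2}\bh*\nab^{l_3}\bh .
\]
By \eqref{expand}, each term on the right has at least three factors $q$, carrying at most $l$ derivatives in total. By \eqref{GN} its $L^2$ norm is $O(\|q\|_{L^\infty}^2\|q\|_{H^l})$. Since $J$ is parallel and antisymmetric,
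\[
\int\big\langle(J+\kappa)\De^\perp T,T\big\rangle\,d\mu=-\kappa\int|\nab T|^2d\mu\leq0 .
\]
Finally, $|\pa_tg|_g\lesssim|q|^2$. Therefore $\frac d{dt}E^k\leq C_k\|q\|_{L^\infty}^2E^k$, and Gronwall's inequality gives \eqref{energy}.
\end{proof}

\begin{proof}[b) Proof of Proposition~\ref{p-diff}]
For small $w\in X^s$ and $v\in H^2$ let
\[
\EE(w,v)=\int M(\pa w)v\cdot v\,dx\approx\|v\|_{L^2}^2 .
\]
After an integration by parts, its derivative in a direction $(\dot w,\dot v)$ is
\begin{equation}\label{dE}
D\EE[\dot w,\dot v]=\int2M(\pa w)v\cdot\dot v+\Theta\cdot\dot w\,dx ,
\end{equation}
where $\Theta=-\pa_\al\big(\frac{\pa M}{\pa p_\al}(\pa w)v\cdot v\big)$. Thus $|\Theta|\lesssim|v||\pa v|+|\pa^2w||v|^2$.

\medskip
\emph{Step 1: The linearized flow.} We claim the fixed time bound
\begin{equation}\label{lin}
\big|D\EE[\NN(w),\NN'(w)v]\big|\lesssim\|\pa^2w\|_{L^\infty}^2\|v\|_{L^2}^2 .
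\end{equation}
Both sides are continuous in $(w,v)\in X^s\times H^2$, so we may take $w\in X^\infty$ and $v\in C_c^\infty$. Consider the two parameter family of graphs
\[
F(t,\tau)=\big(x,\ w+\tau v+t\,\NN(w+\tau v)\big),
\]
and put $Z=\pa_tF$, $U=\pa_\tau F$, $\omega=U^\perp$. By \eqref{M}, the quantity to be estimated is $\frac d{dt}\int|\omega|^2d\mu$ at $t=\tau=0$.

The normal part of the identity $\pa_tU=\pa_\tau Z$ is
\[
\nab_t\omega+U^\al\big(\nab_\al Z^\perp+Z^\be\bh_{\al\be}\big)=\nab_\tau Z^\perp+Z^\al\big(\nab_\al\omega+U^\be\bh_{\al\be}\big).
\]
At $t=0$ we have $Z^\perp=J\bH$ for every $\tau$. So, using \eqref{var2} in the variable $\tau$,
\[
(\nab_t-Z^\al\nab_\al)\omega=J(\nab_\tau-U^\al\nab_\al)\bH=J\big(\De^\perp\omega+(\omega\cdot\bh^{\al\be})\bh_{\al\be}\big).
\]
Also $\pa_td\mu=\nab_\al Z^\al d\mu$ at $t=0$. The terms containing $Z^\al$ combine into a divergence, and $\int\omega\cdot J\De^\perp\omega\,d\mu=0$. What remains is
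\[
\frac d{dt}\int|\omega|^2d\mu=2\int(\omega\cdot\bh^{\al\be})(\omega\cdot J\bh_{\al\be})\,d\mu ,
\]
which proves \eqref{lin}.

\medskip
\emph{Step 2: Expansion at the midpoint.} Now write $u_\pm=w\pm v$. Then $\pa_tw,\pa_tv\in C_tH^s$ and $v\in C_tH^{s+2}$, so $\EE(w,v)$ is $C^1$ in time. The nonlinearity has the form $\NN(u)=\dv P(\pa u)$ with $P$ smooth. Hence
\[
\pa_tw=\NN(w)+\dv R_2+\tfrac12f,\qquad\pa_tv=\NN'(w)v+\dv R_3-\tfrac12f,
\]
where
\begin{align*}
R_2&=\tfrac12\big(P(\pa w+\pa v)+P(\pa w-\pa v)\big)-P(\pa w),\\
R_3&=\tfrac12\big(P(\pa w+\pa v)-P(\pa w-\pa v)\big)-P'(\pa w)\pa v .
\end{align*}
The chain rule gives $|\dv R_2|\lesssim K|\pa v|$. Because $R_3$ is odd in $\pa v$, it has no quadratic part, and $|R_3|\lesssim|\pa v|^3$.

Insert these expressions in \eqref{dE}, integrate the $R_3$ term by parts, and use \eqref{lin}. Since $|\pa v|\leq1$ and $|f|\leq K$, we get
\begin{align*}
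\Big|\frac{d\EE}{dt}\Big|&\lesssim K^2\|v\|_{L^2}^2+\int\big(|\pa v|^3+K|v||\pa v|+|f||v|\big)\big(|\pa v|+K|v|\big)+|f||v|\,dx\\
&\lesssim K^2\|v\|_{L^2}^2+\|\pa v\|_{L^4}^4+\|f\|_{L^2}\|v\|_{L^2}.
\end{align*}
One more integration by parts gives
\[
\|\pa v\|_{L^4}^4=-\int v\cdot\dv\big(|\pa v|^2\pa v\big)dx\lesssim K\|v\|_{L^2}\|\pa v\|_{L^4}^2 ,
\]
so $\|\pa v\|_{L^4}^4\lesssim K^2\|v\|_{L^2}^2$. Thus $|\frac d{dt}\EE|\lesssim K^2\EE+\|f\|_{L^2}\EE^{1/2}$, and \eqref{diff} follows.
\end{proof}

\begin{lemma}[Smooth local solutions]\label{l-local}
Let $u_0\in X^\infty$ with $\|\pa u_0\|_{W^{1,\infty}}\leq\frac12$. Then \eqref{graph} has a smooth solution on $[0,T]$, where $T=c\,(1+\|u_0\|_{X^{d+1}})^{-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: The parabolic problem.} Fix $\kappa\in(0,1]$, and assume in this step only that $u_0\in X^\infty$ and $|\pa u_0|\leq1$. The matrix $MiM$ is antisymmetric, so the symmetric part of $MB^{\al\be}$ is $\kappa Mg^{\al\be}$. Thus \eqref{visc} is a symmetrizable parabolic system, and Friedrichs' method applies. We recall the argument.

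With $S=S_{\leq j}$, solve the ordinary differential equation
\[
\pa_tu=Sf,\qquad f=B^{\al\be}(\pa Su)\,\pa^2_{\al\be}Su,
\]
in $u_0+L^2$. The function $u-u_0$ has bounded frequency support. Write $M=M(\pa Su)$, and let
\[
e_k=\sum_{2\leq|\nu|\leq k+2}\int M\pa^\nu u\cdot\pa^\nu u\,dx .
\]
As long as $|\pa u|\leq2$ we have $e_k\approx_k\|u\|_{X^k}^2$. Below, $C$ may depend on $k$ and on an upper bound for $\|u\|_{X^{d+1}}$, but not on $j$. We have $\|\pa_t\pa u\|_{L^\infty}+\|\pa_{t,x}M\|_{L^\infty}\leq C$ and, by \eqref{GN},
\[
\|f\|_{H^{k+1}}+\|\pa^\nu f-B^{\al\be}\pa^2_{\al\be}\pa^\nu Su\|_{L^2}\leq C\|Su\|_{X^{k+1}} .
\]
To estimate $\frac d{dt}e_k$, write
\[
\int M\pa^\nu u\cdot S\pa^\nu f\,dx=\int\big(M\pa^\nu Su+[S,M]\pa^\nu u\big)\cdot\pa^\nu f\,dx .
\]
Integrate by parts once in the leading term and once in the commutator term. With Friedrichs' bound $\|\pa[S,M]z\|_{L^2}\lesssim\|\pa M\|_{L^\infty}\|z\|_{L^2}$, this gives
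\[
\frac d{dt}e_k\leq-c_k\kappa\|Su\|_{X^{k+1}}^2+C\|u\|_{X^k}\big(\|u\|_{X^k}+\|Su\|_{X^{k+1}}\big)\leq C\kappa^{-1}e_k .
\]
The case $k=d+1$ yields a lifespan depending only on $\kappa$ and $\|u_0\|_{X^{d+1}}$. On this interval $u-u_0$ is bounded in $W^{1,\infty}_tH^k$ for every $k$, uniformly in $j$. By Arzel\`a--Ascoli, a subsequence converges locally uniformly, with all spatial derivatives, to a solution of \eqref{visc} with the same bounds. The equation shows that this solution is smooth.

\medskip
\emph{Step 2: Vanishing viscosity.} While $t\leq1$ and $\|\pa u\|_{W^{1,\infty}}\leq1$, the viscous form of \eqref{energy} gives $\|u\|_{X^k}\lesssim_k\|u_0\|_{X^k}$ for all $k$, uniformly in $\kappa$. In particular, by \eqref{visc} and \eqref{GN},
\[
\|\pa_t\pa u\|_{W^{1,\infty}}\lesssim\|\pa_tu\|_{H^{d+1}}\lesssim\|u_0\|_{X^{d+1}} .
\]
So $\|\pa u\|_{W^{1,\infty}}$ stays below $1$ up to time $T$, and iterating Step 1 extends the solution to $[0,T]$. We let $\kappa\to0$ and apply Arzel\`a--Ascoli again.
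\end{proof}

\section{Strichartz estimates}

We use the following case of the theorem of Keel--Tao \cite{KT}. Let $d\geq3$, $1\leq\rho\leq2$ and $\frac2\rho+\frac db=2+\frac d2$. If $(i\pa_t+\De)w=f$ on an interval $I\ni t_0$, then
\begin{equation}\label{KT}
\|w\|_{L^\infty(I;L^2)}+\|w\|_{L^2(I;L^r)}\lesssim\|w(t_0)\|_{L^2}+\|f\|_{L^\rho(I;L^b)},
\end{equation}
with a constant independent of $I$. When the $L^2$ norm of $w$ is already known to be bounded, the dependence on $f$ improves.

\begin{lemma}\label{l-split}
If in addition $\|w(t)\|_{L^2}\leq\mu$ for all $t\in I$, where $\mu>0$, then
\[
\|w\|_{L^2(I;L^r)}^2\lesssim\mu^2\Big(1+\mu^{-\rho}\int_I\|f\|_{L^b}^\rho\,dt\Big).
\]
\end{lemma}

\begin{proof}
Divide $I$ into at most $1+\mu^{-\rho}\int_I\|f\|^\rho_{L^b}dt$ intervals, on each of which $\|f\|_{L^\rho L^b}\leq\mu$. On each of them \eqref{KT} gives $\|w\|_{L^2L^r}\lesssim\mu$. Now sum the squares.
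\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-str}]
Again let $p=\pa u$ and $q=\pa^2u$, and set
\[
\eta=\|u\|_{L^\infty X^s},\qquad\Lambda=\|q\|_{L^2W^{\si,r}} .
\]
For \eqref{str} we may assume that $\eta>0$ and that $I$ is compact. Then $\Lambda<\infty$, since $H^s\subset W^{\si,r}$. Choose $1<\rho<\min(2,s-\si)$, and define $n$ and $b$ by
\[
\frac dn=1-\frac1\rho,\qquad\frac1b=\frac12+\frac2n .
\]
The pair $(\rho,b)$ is allowed in \eqref{KT}.

\medskip
\emph{Step 1: The source term.} By \eqref{graph}, $(i\pa_t+\De)u=\dv Q(p)$, where $Q$ is real analytic and vanishes to third order at $0$. Thus
\[
(i\pa_t+\De)S_jq=f_j:=S_j\pa^2\dv Q(p).
\]
We claim that at each time
\begin{equation}\label{source}
\|f_j\|_{L^b}\lesssim2^{(2-s)j}\,\eta\,\|p\|_{L^n}^2 .
\end{equation}
For $j=0$ this follows from $|\dv Q(p)|\lesssim|p|^2|q|$ and H\"older's inequality.

For $j\geq1$, expand $Q=\sum_{k\geq3}Q_k$ into homogeneous polynomials, so that $|Q_k'(z)|\leq C^k|z|^{k-1}$. For each $k$ let $\tilde p=\varphi(2^{3-j}kD)p$. Then $Q_k(\tilde p)$ has frequencies at most $2^{j-2}$, so $S_jQ_k(\tilde p)=0$. Hence
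\begin{align*}
\|S_jQ_k(p)\|_{L^b}\lesssim\|Q_k(p)-Q_k(\tilde p)\|_{L^b}&\lesssim C^k\|p\|_{L^\infty}^{k-3}\|p\|_{L^n}^2\|p-\tilde p\|_{L^2}\\
&\lesssim(C\eta)^{k-3}\|p\|_{L^n}^2\,(k2^{-j})^{s+1}\eta .
\end{align*}
The sum over $k$ converges because $\eta$ is small. The three derivatives in $f_j$ cost $2^{3j}$, and \eqref{source} follows.

\medskip
\emph{Step 2: Integrability in time.} We have $\frac1n+\frac1d=\frac1\rho\cdot\frac1d+(1-\frac1\rho)\frac2d$. So the inequalities of Sobolev and H\"older give
\[
\|p\|_{L^n}\lesssim\|q\|_{L^d}^{1/\rho}\|q\|_{L^{d/2}}^{1-1/\rho}\lesssim\|q\|_{W^{\si,r}}^{1/\rho},
\]
where we used $d\geq4$ for the embeddings $W^{\si,r}\subset L^d$ and $H^s\subset L^{d/2}$. Together with \eqref{source}, this yields
\begin{equation}\label{fj}
\int_I\|f_j\|_{L^b}^\rho\,dt\lesssim\big(2^{(2-s)j}\eta\big)^\rho\Lambda^2 .
\end{equation}

\medskip
\emph{Step 3: Conclusion.} Apply Lemma~\ref{l-split} to $S_jq$ with $\mu=C2^{-sj}\eta$. By \eqref{fj},
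\[
\|S_jq\|_{L^2L^r}\lesssim2^{-sj}\eta\,\big(1+2^{\rho j}\Lambda\big).
\]
Multiply by $2^{\si j}$ and sum over $j$, using $\si+\rho<s$. We obtain $\Lambda\lesssim\eta(1+\Lambda)$, which gives \eqref{str} for small $\eta$.

Now let $I=\R$. By \eqref{fj}, $f_j\in L^\rho(\R;L^b)$. Applying \eqref{KT} to the Duhamel integral shows that each $e^{-it\De}S_jq(t)$ is Cauchy in $L^2$ as $t\to\pm\infty$. Since $\|S_jq(t)\|_{L^2}\lesssim2^{-sj}\eta$ for all $t$, the same is true of $e^{-it\De}q(t)$.
\end{proof}

\section{Rough solutions and scattering}

We now prove Theorem~\ref{thm-graph}, and then Theorem~\ref{thm-gauge}. By time reversal it is enough to construct and compare solutions for $t\geq0$.

\subsection{Regularized data}
Let $\ep=\|u_0\|_{X^s}$, and fix an integer $N\geq s+1$. For $j\geq0$ put
\[
u_0^{(j)}=S_{\leq j}u_0\in X^\infty,\qquad c_j=\sum_{l=0}^j2^{l-j}\|S_lu_0\|_{X^s}.
\]
The map $u_0\mapsto(c_j)$ is Lipschitz from $X^s$ to $\ell^2$, and in particular $\|c\|_{\ell^2}\lesssim\ep$. Also $c_{j-1}\leq2c_j$, and
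\begin{equation}\label{reg}
\|u_0^{(j)}\|_{X^N}\lesssim2^{(N-s)j}c_j,\qquad\|u_0^{(j)}-u_0^{(j-1)}\|_{L^2}\lesssim2^{-(s+2)j}c_j,
\end{equation}
the latter for $j\geq1$. Let $u^{(j)}$ be the smooth solution with data $u^{(j)}_0$. It exists locally by Lemma~\ref{l-local}, and is unique while small by Proposition~\ref{p-diff}.

\subsection{Uniform bounds}
Fix $\eta_0>0$ so small that the bound $\|u\|_{L^\infty X^s}\leq2\eta_0$ suffices for Propositions~\ref{p-diff} and \ref{p-str}, and implies
\[
\|\pa u\|_{L^\infty W^{1,\infty}}\leq\tfrac12,\qquad\|\pa^2u\|_{L^2L^\infty}\leq1
\]
for solutions. Assume that $\ep\ll\eta_0$. Given $k$, let $T_k>0$ be the supremum of the times up to which $u^{(0)},\dots,u^{(k)}$ all exist, are smooth, and have $X^s$ norm at most $\eta_0$.

On $[0,T_k)$ the exponential factors in \eqref{energy} and \eqref{diff} are bounded, so the bounds \eqref{reg} propagate. That is, $\|u^{(0)}\|_{X^N}\lesssim\ep$, and for $1\leq j\leq k$ the differences $v_j=u^{(j)}-u^{(j-1)}$ satisfy
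\[
\|v_j\|_{L^2}\lesssim2^{-(s+2)j}c_j,\qquad\|v_j\|_{H^{N+2}}\lesssim2^{(N-s)j}c_j .
\]
Hence $\|S_lv_j\|_{H^{s+2}}\lesssim2^{-|l-j|}c_j$ for all $l$. By Young's inequality for sequences,
\begin{equation}\label{tail}
\|u^{(j_2)}-u^{(j_1)}\|_{L^\infty H^{s+2}}^2\lesssim\sum_{j>j_1}c_j^2,\qquad0\leq j_1<j_2\leq k .
\end{equation}
Taking $j_1=0$, we get $\|u^{(j)}\|_{X^s}\leq C\ep\leq\eta_0/2$ on $[0,T_k)$ for all $j\leq k$. The $X^{d+1}$ norms are also bounded there, by \eqref{energy}. If $T_k$ were finite, Lemma~\ref{l-local} would extend these solutions past $T_k$ with $X^s$ norms below $\eta_0$. So $T_k=\infty$ for every $k$.

By \eqref{tail}, the sequence $u^{(j)}$ converges in $X^s$, uniformly in time. Its limit $u$ is continuous with values in $X^s$, solves \eqref{graph} with data $u_0$, and satisfies
\begin{equation}\label{tail2}
\|u\|_{L^\infty X^s}\lesssim\ep,\qquad\|u-u^{(k)}\|_{L^\infty H^{s+2}}^2\lesssim\sum_{j>k}c_j^2 .
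\end{equation}
Proposition~\ref{p-str} gives the rest of \eqref{graph-bd}, and then Proposition~\ref{p-diff} gives the first bound in \eqref{extra}. For the second, repeat the derivation of \eqref{tail} with $s'$ in place of $s$ in the definitions of $N$ and $c_j$. No further smallness is needed, as the exponential factors are already under control.

\subsection{Uniqueness and continuous dependence}
Let $\tilde u\in C(I;X^s)$ be another solution with the same data. The set of times at which $\tilde u=u$ is closed. Near any such time both solutions are small, so by Proposition~\ref{p-diff} the set is also open. Thus $\tilde u=u$.

Next let $u_{n,0}\to u_0$ in $X^s$. The associated sequences $(c_j)$ converge in $\ell^2$, so the tails in \eqref{tail2} tend to zero as $k\to\infty$, uniformly in $n$. It therefore suffices to show that $u_n^{(k)}\to u^{(k)}$ in $C([0,T];X^s)$ for fixed $k$ and $T$.

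The initial difference $z_n=u^{(k)}_{n,0}-u_0^{(k)}$ tends to zero in $X^N$, but need not lie in $L^2$. So we apply Proposition~\ref{p-diff} to
\[
u_+=u_n^{(k)},\qquad u_-=u^{(k)}+z_n,\qquad f=\NN(u^{(k)})-\NN(u^{(k)}+z_n).
\]
The functions $u_\pm$ have the same data, and $\|f\|_{L^\infty H^s}\lesssim\|z_n\|_{X^s}\to0$. Hence $u_+-u_-\to0$ in $C([0,T];L^2)$. This difference is bounded in $X^N$ by \eqref{energy}, so by interpolation it tends to zero in $C([0,T];H^{s+2})$. The proof of Theorem~\ref{thm-graph} is complete. \qed

\subsection{Scattering and the return to the harmonic/Coulomb gauge}

\begin{proof}[Proof of Theorems~\ref{thm-gauge} and \ref{main}]
Part (i) follows from Lemma~\ref{l-data} and Proposition~\ref{p-gauge}(a),(c).

For (ii), take a gauged pair with small $\psi_0$. By Proposition~\ref{p-gauge}(c), its graph function satisfies $\|u_0\|_{X^s}\lesssim\|\psi_0\|_{H^s}$. Let $u$ be the solution from Theorem~\ref{thm-graph}, and let $(F(t),m(t))$ be the gauged pair of $u(t)$. By Proposition~\ref{p-gauge}(a),(b), this family has the given initial value, $F$ is $C^1$, and $(\psi,\pa g)\in C(\R;H^s\times H^{s+1})$. Reparametrization does not change the normal velocity, so $F$ solves \eqref{SMCF}. The bound \eqref{main-bd} follows from \eqref{g1} and \eqref{graph-bd}.

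For any other solution in this gauge, Proposition~\ref{p-gauge}(c) and the continuity of $F$ give $G\in C(I;X^s)$. Its graph function \eqref{to-graph} is then a solution of \eqref{graph} in $C(I;X^s)$, and so equals $u$. Since the graph function determines the gauged pair, uniqueness follows. The map in (iii) is the composition of the continuous maps given by Proposition~\ref{p-gauge}(c), \eqref{to-graph}, Theorem~\ref{thm-graph} and Proposition~\ref{p-gauge}(a).

It remains to prove \eqref{main-sc}. Let $\psi_\pm$ be the $L^2$ limits of $e^{-it\De}\De u(t)$ from Proposition~\ref{p-str}. They belong to $H^s$, since $\De u$ is bounded in $H^s$. If $\hat\chi\in C_c^\infty(\R^d\setminus\{0\})$, then by Sobolev embedding
\[
\|\pa u(t)\|_{L^r}\lesssim\|\De u(t)-e^{it\De}\chi\|_{L^2}+\|e^{it\De}\pa\De^{-1}\chi\|_{L^r}.
\]
As $t\to\pm\infty$, the last term tends to zero by the dispersive estimate. The first term on the right tends to $\|\psi_\pm-\chi\|_{L^2}$, which can be made arbitrarily small. Thus $\|\pa u(t)\|_{L^r}\to0$, and \eqref{g2} gives
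\[
\|\psi(t)-e^{it\De}\psi_\pm\|_{L^2}\lesssim\|\pa u(t)\|_{L^r}+\|\De u(t)-e^{it\De}\psi_\pm\|_{L^2}\to0 .
\]
Interpolation with the uniform $H^s$ bound yields \eqref{main-sc}.
\end{proof}

\end{document}
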